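# Finite time extinction in mutually catalytic branching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations diffuse on $\mathbb Z^d$ or $\mathbb R$, and each branches at a rate proportional to the density of the other. We determine, for all tempered initial states, whether a given type can die in finite time. It can if and only if a superprocess with the same initial state can, where the catalyst of this superprocess is the expected total population. The criterion is explicit in the basic cases. On $\mathbb Z$ and $\mathbb Z^2$, with finitely supported initial states, a type can die exactly when all neighbors of its support lie in the interior of the convex hull of the other type's support. On $\mathbb R$ we obtain an integral test with a logarithmic weight. This answers a question of Mueller and Perkins.

## 1 Introduction

A super-Brownian motion of finite mass dies in finite time. If branching needs a catalyst, mass may survive where the catalyst is scarce. Dawson, Fleischmann and Mueller [DFM] proved finite time extinction for three frozen catalysts, and asked for conditions which are both necessary and sufficient. We find such a condition in the case where the catalyst is itself a branching population, catalyzed by the reactant.

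### 1.1 The model

Let $\mathbb X$ be $\mathbb Z^d$ or $\mathbb R$. Fix $\gamma>0$ and $\varrho\in[-1,1)$, and consider non-negative solutions of
$$
\partial_tu=\tfrac12\Delta u+\sqrt{\gamma uv}\,\dot W^1,\qquad
\partial_tv=\tfrac12\Delta v+\sqrt{\gamma uv}\,\dot W^2. \tag{1}
$$
Here $W^1,W^2$ are white noises on $\mathbb R_+\times\mathbb X$ with correlation $\varrho$. For $\varrho=0$ this is the *mutually catalytic branching model* of Dawson and Perkins [DP]. General $\varrho$ gives the *symbiotic* model of Etheridge and Fleischmann [EF]. We study the extinction time
$$\zeta:=\inf\{t\ge0:\ u_t\equiv0\}.$$

### 1.2 Extinction and non-extinction in finite time

Take $\varrho=0$ and finite initial masses. On $\mathbb Z^d$ with $d\le2$, one of the two total masses tends to zero as $t\uparrow\infty$ [DP]. Mueller and Perkins [MP] asked whether one type dies in *finite* time. They showed, in every dimension, that the answer depends on the initial state:

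* Neither type dies if, at all large times, the ratio of the two heat flows has lower limit $0$ and upper limit $\infty$ at spatial infinity.
* Suppose that $c_1e^{-\lambda_1|x|}\le v_0(x)\le c_2e^{-\lambda_2|x|}$ and $u_0(x)\le\eta e^{-\lambda_0|x|}$, with $\lambda_0>4\lambda_1-3\lambda_2$. If $\eta$ is small, then $u$ dies with probability close to one.

This is the closest earlier work known to us. It does not decide the case $u_0=v_0=\delta_0$, and it gives no finitely supported state with both types present from which extinction is possible.

Our Theorem 1 is a necessary and sufficient condition, on the lattice and on the line, with no smallness or decay assumption. It is stated through a deterministic reaction-diffusion equation of the kind studied in [DFM], whose catalyst is the heat flow of $u_0+v_0$. To illustrate, let $u_0=\delta_0$ on $\mathbb Z$. If $v_0$ is supported by $\{-1,1\}$, then $u$ never dies, however large $v_0$ is. If $v_0$ charges $-2$ and $2$, then $u$ can die arbitrarily soon, however small $v_0$ is.

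### 1.3 Main ideas

The system (1) has no branching property, and $u$ can create holes in its own catalyst. Two arguments deal with this.

First, the solution of the deterministic equation gives a weight on space-time which measures how much each point matters for survival. A Li–Yau inequality shows that this weight is almost invariant under the backward motion of ancestral lines. Consequently, the weighted fluctuations of $u+v$ are controlled by the weighted mass of $u$ alone. This proves necessity. It also reduces sufficiency to states in which the relative density of $u$ is integrable.

Second, from such a state we change the measure so that $u$ is converted into $v$ at a high rate wherever the types meet. Only a finite amount of $u$ is available, so the types meet very little, and the noise nearly disappears. Then the catalyst stays above a fixed fraction of the heat flow, and this suffices to kill $u$.

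Some of the tools are classical: the Li–Yau inequality [LY], of which we prove the lattice form we need, Dawson's Girsanov transformation [D], and the factorization method [DKZ]. Log-Laplace solutions have served before as test functions for equations without the branching property; see [BMS] for Wright–Fisher noise.

### 1.4 Outline

Section 2 states the criterion and three explicit tests. Section 3 contains the estimates on the heat flow and on the fluctuations around it. The criterion is proved in Section 4, and the tests in Sections 5 and 6.

## 2 Main results

### 2.1 Preliminaries

We write $dx$ for counting or Lebesgue measure, and $\langle f,g\rangle=\int fg\,dx$. On the lattice, $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. The motion $(\xi,\Pi_{s,y})$ generated by $\frac12\Delta$ has semigroup $S_t$ and density $p_t(x,y)=p_t(y-x)$.

The initial states are non-negative, continuous and *tempered*, that is, of order $O(e^{\varepsilon|x|})$ for each $\varepsilon>0$. We assume $u_0\not\equiv0$. A *solution* is an adapted pair, on a filtered space satisfying the usual conditions, such that $e^{-|\cdot|}(u_t,v_t)$ is continuous in $t$ for the supremum norm,
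$$
u_t(x)=S_tu_0(x)+\int_0^t\!\!\int p_{t-s}(x,y)\sqrt{\gamma u_sv_s(y)}\;W^1(ds,dy), \tag{2}
$$
and the corresponding equation holds for $v$. Solutions exist for all tempered initial states [DP, EF]. Our results hold for every solution.

The state $u\equiv0$ is a trap. Indeed, $e^{-ct}\langle u_t,e^{-2\sqrt{1+|\cdot|^2}}\rangle$ is a non-negative supermartingale for large $c$.

### 2.2 The mean catalyst

Put $h_t:=S_t(u_0+v_0)$. For bounded $\varphi\ge0$ of bounded support, let $\phi_s=V_{s,T}\varphi$ be the non-negative mild solution of the log-Laplace equation
$$
-\partial_s\phi=\tfrac12\Delta\phi-\tfrac\gamma2\,h\,\phi^2,\qquad\phi_T=\varphi. \tag{3}
$$
We use the standard properties of this equation. The operators $V_{s,T}$ form a flow. They are monotone and concave, hence subadditive, and they extend to all measurable $\varphi\ge0$ by monotone limits. Moreover,
$$
\phi_s(y)=\Pi_{s,y}\Big[\phi_t(\xi_t)\exp\Big(-\frac\gamma2\int_s^t(h_r\phi_r)(\xi_r)\,dr\Big)\Big],\qquad s\le t\le T. \tag{4}
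$$

The superprocess started from $u_0$ with the deterministic catalyst $\gamma h$ is extinct at time $T$ with probability $\exp(-\langle u_0,V_{0,T}\infty\rangle)$. It is more convenient to work with
$$
J(T):=\big\langle u_0,\;V_{0,T}(1/h_T)\big\rangle\in(0,\infty].
$$

### 2.3 Main result: the extinction criterion

**Theorem 1 (criterion for finite time extinction).** *Let $0<T<T'$.*

**(a)** *If $J(T)=\infty$, then $P(\zeta\le T)=0$.*

**(b)** *If $J(T)<\infty$, then $P(\zeta\le T')>0$.*

**(c)** *There is a constant $C$, depending only on $\mathbb X,\gamma,T,T'$, such that*
$$P(\zeta\le T)\le C\,J(T)^{-1/2},\qquad P(\zeta>T')\le C\,J(T).$$

**Corollary 2 (reduction to the mean catalyst).** *With $\inf\emptyset=\infty$,*
$$\inf\{T:\ P(\zeta\le T)>0\}=\inf\{T:\ \langle u_0,V_{0,T}\infty\rangle<\infty\}.$$
*In particular, $u$ can die in finite time if and only if the superprocess with catalyst $\gamma h$ can, and the answer does not depend on $\varrho$.*

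For finite masses, one cannot ask for extinction of $u$ with probability one. For instance, if $\varrho=0$, the argument of $\langle v_t,1\rangle+i\langle u_t,1\rangle$ is a bounded martingale, so $P(\zeta<\infty)<1$.

By (4),
$$
J(T)\le\int r(x)\,dx,\qquad\text{where } r:=\frac{S_Tu_0}{S_T(u_0+v_0)}. \tag{5}
$$
So for the simple random walk, part (c) gives the extinction theorem of [MP] whenever $\lambda_0>\lambda_1$, with no upper bound on $v_0$.

### 2.4 Three explicit tests

Call $u$ *mortal* if $P(\zeta\le T)>0$ for all $T>0$, and *immortal* if $\zeta=\infty$ a.s.

**Theorem 3 (regular initial states).** *Assume that $h_0(x)\le Ch_0(y)$ whenever $|x-y|\le1$. Then $u$ is mortal if*
$$\int\frac{u_0}{u_0+v_0}\,dx<\infty,$$
*and immortal otherwise.*

**Theorem 4 (compact supports on the line).** *Let $\mathbb X=\mathbb R$, and let $[a,b]$ be the convex hull of the support of $h_0$, assumed compact. Put*
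$$
F(\lambda):=\frac{\int e^{\lambda y}u_0(y)\,dy}{\int e^{\lambda y}h_0(y)\,dy},\qquad
I:=\int_{\mathbb R}\frac{F(\lambda)}{\log(2+|\lambda|)}\,d\lambda .
$$

**(a)** *If $I=\infty$, then $u$ is immortal. If $\int F\,d\lambda<\infty$, then $u$ is mortal.*

**(b)** *Suppose that, for some $\beta>0$ and all small $\varepsilon$, each of $[a,a+\varepsilon]$ and $[b-\varepsilon,b]$ has $h_0$-mass at least $\exp(-\varepsilon^{-\beta})$. Then $u$ is mortal if and only if $I<\infty$.*

For example, if $u_0=(1-|x|)_+^{\alpha}$ and $v_0=(1-|x|)_+^{\alpha'}$ with $\alpha,\alpha'>0$, then $u$ can die exactly when $\alpha>\alpha'+1$.

**Theorem 5 (finite supports on the lattice).** *Let $u_0,v_0$ have finite supports in $\mathbb Z^d$. Let $H\subset\mathbb R^d$ be the interior of the convex hull of $\operatorname{supp}v_0$.*

**(a)** *If some nearest neighbor of a point of $\operatorname{supp}u_0$ lies outside $H$, then $u$ is immortal.*

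**(b)** *If $d\le2$ and all these neighbors lie in $H$, then $u$ is mortal.*

**(c)** *For any $d$, if $\operatorname{supp}u_0+[-1,1]^d\subset H$, then $u$ is mortal.*

For $d\ge3$, the configurations between (a) and (c) are covered by Theorem 1, but we have no geometric form of the criterion for them. The planar continuum model of [DEFMPX] is not treated here.

## 3 The mean catalyst and the fluctuations around it

Fix $0<T<T'$. All times lie in $[0,T']$. In Sections 3 and 4, constants $C$ depend only on $\mathbb X,\gamma,T,T'$, unless stated otherwise.

### 3.1 Ancestral lines

For $0<s<t$, define
$$\pi_{t,s}(x,y):=\frac{h_s(y)\,p_{t-s}(y,x)}{h_t(x)}.$$
These are probability densities in $y$, and $\pi_{t,r}\pi_{r,s}=\pi_{t,s}$.

**Lemma 6 (heat flow estimates).**

**(a)** $\pi_{t,s}(x,y)\le k(s,t):=C\big(s^{-1/2}+(t-s)^{-1/2}\big)$.

**(b)** *Let $\kappa_0=1$ on $\mathbb R$ and $\kappa_0=d(2+T')$ on $\mathbb Z^d$. Then*
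$$\big(\partial_t+\tfrac12\Delta\big)\frac1h\le\frac{\kappa_0}{t\,h},\qquad
\int\pi_{t,s}(x,y)\,dx\le(t/s)^{\kappa_0}.$$

**(c)** *If $\Lambda$ is bounded, then $\pi_{t,s}(x,\Lambda)\to0$ as $|x|\to\infty$.*

**Proof.** On the lattice (a) is trivial. On the line, $\pi_{t,s}(x,\cdot)$ is a mixture of Brownian bridge densities of variance $s(t-s)/t$, which gives (a).

We turn to the first inequality in (b). On the line, its left side is $-(\log h)''/h$. The claim follows because $e^{x^2/2t}h_t(x)$ is a Laplace transform, hence log-convex.

On the lattice, the claim reads
$$\frac12\sum_{y\sim x}\Big(\frac{h_t(x)^2}{h_t(y)}-h_t(y)\Big)\le\frac{\kappa_0}{t}\,h_t(x).$$
The left side is homogeneous and subadditive in $h$. So it suffices to take $h_t(x)=p_t(x)=\prod_ie^{-t}I_{x_i}(t)$, where $I_n$ is the modified Bessel function. For $n\ge0$, the ratios $b_n=I_{n+1}(t)/I_n(t)$ lie in $(0,1)$ and satisfy $1/b_n=2(n+1)/t+b_{n+1}$. After division by $h_t(x)$, a coordinate with $|x_i|=n\ge1$ contributes
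$$\frac1{b_n}-b_n+b_{n-1}-\frac1{b_{n-1}}=\frac2t+b_{n+1}-2b_n+b_{n-1}$$
to the sum. A coordinate with $x_i=0$ contributes $4/t+2b_1-2b_0$. Both are at most $4/t+2$, as required.

Hence $t^{-\kappa_0}/h_t(\xi_t)$ is a positive supermartingale. This is the second inequality in (b).

On the lattice, (c) follows from the summability in (b). On the line, the numerator of $\pi_{t,s}(x,\Lambda)$ is at most $\exp(-\frac{x^2}{2(t-s)}+O(|x|))$, whereas $h_t(x)\ge\exp(-\frac{x^2}{2t}-O(|x|))$. ∎

Put $\kappa:=\kappa_0+\gamma T/2$.

**Lemma 7 (universal bounds).** *Let $\phi_t=V_{t,T}\varphi$ with $\varphi\le1/h_T$. For $0<s\le t\le T$,*
$$
\frac\gamma2h_t\phi_t\le\frac\kappa t,\qquad
(s/t)^\kappa S_{t-s}\phi_t\le\phi_s\le S_{t-s}\phi_t. \tag{6}
$$
*On the line we also have*
$$h_t\phi_t\le\frac{C}{t\log(eT/t)}. \tag{7}$$
*Finally, on both spaces,*
$$h_t\,V_{t,T'}\infty\le C\Big(\frac1t+\frac1{T'-t}\Big). \tag{8}$$

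**Proof.** By monotonicity, it suffices to treat continuous terminal functions of compact support. The solution then vanishes at infinity, and the maximum principle applies. By Lemma 6(b), $a(t)/h_t$ is a supersolution of (3) whenever
$$a'+\kappa_0a/t\le\tfrac\gamma2a^2.$$
For the first bound in (6), for (7), and for (8), take respectively
$$a=\frac{2\kappa}{\gamma t},\qquad a=\frac{T+2/\gamma}{t\log(eT/t)},\qquad a=\frac2\gamma\Big(\frac{\kappa_0}t+\frac1{T'-t}\Big).$$
The second part of (6) follows from the first and (4). ∎

### 3.2 Relative densities

For $t>0$ put
$$f_t:=u_t/h_t,\qquad g_t:=v_t/h_t,\qquad z_t:=f_t+g_t.$$
With $W^+=W^1+W^2$, equation (2) gives
$$
z_t(x)-1=\pi_{t,t_0}(z_{t_0}-1)(x)+\int_{t_0}^t\!\!\int\pi_{t,s}(x,y)\sqrt{\gamma f_sg_s(y)}\;W^+(ds,dy), \tag{9}
$$
where the first term is absent if $t_0=0$.

Define the operator
$$\mathcal Ka(t):=\int_0^tk(s,t)\,(t/s)^{1/4}a(s)\,ds.$$
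It maps $t^{j/2}$ to $\varepsilon_jt^{(j+1)/2}$, where $\varepsilon_j\to0$. Hence $\sum_jC^j\mathcal K^j1$ converges uniformly for every $C$. By iteration, a bounded function $X\ge0$ satisfies
$$
X\le c\sqrt t+C\,\mathcal KX\quad\Longrightarrow\quad X(t)\le C'c\sqrt t, \tag{10}
$$
where $C'$ does not depend on $c$ or $X$.

**Lemma 8 (moments).** *For each $n\ge2$, $\ \sup_{t,x}Ez_t(x)^n<\infty$.*

**Proof.** Let $\tau$ be the first time at which $\sup_xe^{-|x|}(u_t+v_t)(x)$ reaches a given large level. Let $X(t,x)$ be the squared $L^n(P)$ norm of $(u_t+v_t)(x)1_{\{t<\tau\}}$. The Burkholder and Minkowski inequalities give
$$X\le2h^2+C_n\mathcal RX,\qquad\mathcal RX(t,x):=\int_0^t\!\!\int p_{t-s}(x,y)^2X(s,y)\,dy\,ds.$$
By Lemma 6(a), $\mathcal R^j(h^2)\le h^2\mathcal K^j1$. The same bound holds for the heat flow $\tilde h_t=S_te^{|\cdot|}$, and $X$ is at most a multiple of $\tilde h^2$. So the remainder in the iteration tends to zero, and $X\le2h^2\sum_jC_n^j\mathcal K^j1$. Now let the level tend to infinity. ∎

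### 3.3 The fluctuation estimate

Fix $q:=\max(10,8\kappa)$, and put $R_t:=|z_t-1|^q$. Distinguishing the cases $z\le2$ and $z>2$, we see that
$$fg+(fg)^{q/2}\le C(f+R). \tag{11}$$

**Lemma 9 (the reactant controls the fluctuations).** *Let $t_0\in\{0,T\}$ and $t_1>t_0$, and let $\tau$ be a stopping time. Let $Q$ be a probability with $dQ/dP\in L^2(P)$, under which $W^+$ remains, after $t_0$, a white noise of the same intensity for the given filtration. Let $m_t\ge0$ be deterministic functions such that*
$$\sup_t\langle m_t,1\rangle<\infty,\qquad\int m_t(x)\,\pi_{t,s}(x,y)\,dx\le(t/s)^\kappa m_s(y).$$
*Assume that $E_Q[\langle m_t,f_t\rangle;\,t<\tau]\le N$ for $t_0<t\le t_1$. If $t_0=T$, assume also that $E_Q\langle m_T,R_T\rangle\le N$. Then*
$$E_Q[\langle m_t,R_t\rangle;\,t<\tau]\le CNt^{q/4},\qquad t_0<t\le t_1.$$
*The constant does not depend on $Q$, $m$, $\tau$ or $N$.*

**Proof.** Put $X(t):=E_Q[\langle m_t,R_t\rangle;\,t<\tau]^{2/q}$. This function is bounded, by Lemma 8 and Cauchy–Schwarz.

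On $\{t<\tau\}$ we may insert $1_{\{s<\tau\}}$ into the stochastic integral in (9). By Burkholder's inequality, Lemma 6(a) and Minkowski's inequality, the squared $L^q(m_t\,dx\otimes Q)$ norm of this integral is at most
$$C\int_{t_0}^tk(s,t)\,\big\|\pi_{t,s}(f_sg_s)\,1_{\{s<\tau\}}\big\|_{L^{q/2}(m_tdx\otimes Q)}\,ds.$$
By Jensen's inequality, the hypothesis on $m$, and (11), the norm in the integrand is at most
$$(t/s)^{2\kappa/q}\,E_Q\big[\langle m_s,(f_sg_s)^{q/2}\rangle;\,s<\tau\big]^{2/q}\le C\,(t/s)^{1/4}\big(N^{2/q}+X(s)\big).$$
If $t_0=T$, the first term in (9) contributes at most $CN^{2/q}$, again by Jensen's inequality. In either case $X\le CN^{2/q}\sqrt t+C\mathcal KX$, where $X$ is set to zero before $t_0$. Now apply (10). ∎

## 4 Proof of the main result

### 4.1 The weighted mass of the reactant

Write $J=J(T)$. Let $0\le\chi\le1$ be continuous with compact support, and put
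$$\phi_t:=V_{t,T}(\chi/h_T),\qquad m_t:=h_t\phi_t,\qquad Y_t:=\langle u_t,\phi_t\rangle=\langle m_t,f_t\rangle.$$
Then $Y_T=\langle\chi,f_T\rangle$, and $Y_0\uparrow J$ as $\chi\uparrow1$. No constant below depends on $\chi$.

The function $\phi_t$ decays faster than any exponential. By (2) and (3), $Y$ is a continuous semimartingale with
$$dY_t=\tfrac\gamma2A_t\,dt+dM_t,\qquad d[M]_t=\gamma B_t\,dt,$$
where
$$A_t:=\langle m_t^2,f_t\rangle,\qquad B_t:=\langle m_t^2,f_tg_t\rangle.$$
For the superprocess with the mean catalyst we would have $A=B$. We measure the discrepancy by
$$D_t:=\langle m_t^2,f_t^2\rangle,\qquad\mathcal E_t:=\langle m_t^2,R_t\rangle.$$
In fact,
$$B\le2A+C\mathcal E,\qquad A\le2B+2D+C\mathcal E. \tag{12}$$
For the first inequality, $fg\le2f$ if $z\le2$, and $fg\le CR$ otherwise. For the second, $f\le2f(f+g)$ if $z\ge\frac12$, and $f\le CR$ otherwise.

For $N\ge Y_0$, let $\tau_N:=\inf\{t\le T:Y_t\ge N\}$ and $y_N(t):=EY_{t\wedge\tau_N}$. The function $y_N$ is non-decreasing and at most $N$.

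**Lemma 10 (error terms).** *For $t\le T$ and $t\le T/2$, respectively,*
$$E\int_0^{t\wedge\tau_N}\mathcal E_s\,ds\le Ct\,y_N(t),\qquad
E\int_0^{t\wedge\tau_N}D_s\,ds\le C\sqrt t\,N\,y_N(t).$$

**Proof.** The weights $m$ satisfy the hypotheses of Lemma 9, by (6) and the bound $\langle m_t,1\rangle\le\langle\chi,1\rangle$. Since $\mathcal E_s\le Cs^{-1}\langle m_s,R_s\rangle$ by (6), the first estimate follows.

For the second, let $t/2\le s<t\le T/2$. We use $\phi_t\le S_t\phi_{2t}$, the bound on bridge densities from Lemma 6(a), and (6):
$$p_{t-s}(y,x)\,\phi_t(x)\le C(t-s)^{-1/2}S_{2t-s}\phi_{2t}(y)\le C(t-s)^{-1/2}\phi_s(y).$$
Also, the integral of the left side over $x$ is at most $\phi_s(y)$. Insert (2), started at time $t/2$, into $D_t=\int(u_t\phi_t)^2dx$. The two bounds give
$$E[D_t;\,t<\tau_N]\le Ct^{-1/2}\,EY^2_{(t/2)\wedge\tau_N}+C\int_{t/2}^t(t-s)^{-1/2}E[B_s;\,s<\tau_N]\,ds.$$
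The drift of $Y$ is non-negative, so
$$\gamma E\int_0^{t\wedge\tau_N}B_s\,ds\le EY^2_{t\wedge\tau_N}\le Ny_N(t).$$
Integration in $t$ finishes the proof. ∎

### 4.2 Survival

We prove part (a) of Theorem 1 and the first bound in (c). Assume that $Y_0\ge3$, and put $N_j:=2^jY_0$ for $j\ge0$. Stage $j$ begins at $\tau_{N_j}$, if this time is finite. It ends when $Y$ leaves $(N_j/2,2N_j)$, or at time $T$. Call the stage *bad* if it ends with $Y=N_j/2$.

Let $\theta:=N_j^{-3/4}\le\frac12$. During stage $j$, the process $\exp(-\theta(Y_t-N_j/2))$ is at most $1$. By (12), its drift is at most $C\theta^2\mathcal E_t$. Since the stage ends no later than $\tau_{N_{j+1}}$, Lemma 10 gives
$$P(\text{stage $j$ occurs and is bad})\le e^{-\theta N_j/2}+C\theta^2N_j\le CN_j^{-1/2}.$$

By continuity, only finitely many stages occur. If none is bad, then $Y_T>0$. Therefore $P(\zeta\le T)\le CY_0^{-1/2}$, a bound which is trivial if $Y_0<3$. Let $\chi\uparrow1$. ∎

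### 4.3 Reaching an integrable state

Put
$$\Xi:=\int(f_T+R_T)\,dx.$$

**Proposition 11 (state at time $T$).** *If $J<\infty$, then $P(\Xi<\infty)>0$ and $E[\Xi\wedge1]\le CJ$.*

**Proof.** By (12), the drift of $e^{-2Y}$ is
$$\gamma e^{-2Y}(2B-A)\ge-C(D+\mathcal E).$$
For $N\ge1\vee J$ and $t\le T/2$, Lemma 10 yields
$$Ee^{-2Y_{t\wedge\tau_N}}\ge e^{-2J}-C\sqrt t\,N\,y_N(t). \tag{13}$$
Away from time zero we use $\frac\gamma2A_t\le\kappa Y_t/t$, which follows from (6). It makes $t^{-\kappa}Y_t$ a non-negative local supermartingale. Finally, Lemma 9 at time $T$ gives
$$E[\langle\chi,f_T+R_T\rangle;\,T<\tau_N]\le Cy_N(T). \tag{14}$$

1° (*positive probability*) Take $N=J+1$. The left side of (13) is at most $P(\tau_N>t)+e^{-2J-2}$. So there are $t_1,\delta>0$, independent of $\chi$, such that $P(\tau_N>t_1)\ge3\delta$.

The supermartingale inequality after time $t_1$ gives an $N'$ with $P(\tau_{N'}>T)\ge2\delta$. Then (14) and Markov's inequality give an $N''$ with
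$$P\big(\langle\chi,f_T+R_T\rangle\le N''\big)\ge\delta.$$
Neither $N'$ nor $N''$ depends on $\chi$. Letting $\chi\uparrow1$, we obtain $P(\Xi\le N'')\ge\delta$.

2° (*linear bound*) We may assume that $J<1$. Take $N=1$. Since $1-e^{-2y}\ge y/2$ on $[0,1]$, inequality (13) gives
$$\tfrac12y_1(t)\le2J+C\sqrt t\,y_1(t).$$
Hence $y_1(t_1)\le8J$ for a sufficiently small constant $t_1$. By Gronwall's inequality, $y_1(T)\le8J(T/t_1)^\kappa$. Now use $P(\tau_1\le T)\le y_1(T)$ and (14), and let $\chi\uparrow1$. ∎

### 4.4 Extinction from an integrable state

**Proposition 12 (extinction by time $T'$).** *If $P(\Xi<\infty)>0$, then $P(u_{T'}\equiv0)>0$. Moreover, $P(u_{T'}\not\equiv0)\le CE[\Xi\wedge1]$.*

**Proof.** Put $T_1:=(T+T')/2$.

1° (*the catalyst without noise*) On $\{\Xi<\infty\}$, the set $\{g_T<\frac12\}$ has finite measure. By Lemma 6(a), its part outside a large ball has $\pi_{T_1,T}(x,\cdot)$-mass at most $\frac14$, for all $x$. By Lemma 6(c), the mass of the ball tends to zero as $|x|\to\infty$. So the continuous, strictly positive function $\pi_{T_1,T}g_T$ is bounded away from zero.

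Hence there are an event $G\in\mathcal F_T$ of positive probability and a constant $\eta>0$ such that
$$N:=E[\Xi\mid G]<\infty,\qquad\pi_{t,T}\,g_T\ge2\eta\quad\text{on $G$, for }T_1\le t\le T'. \tag{15}$$
Here we passed from $T_1$ to $t$ by $\pi_{t,T}=\pi_{t,T_1}\pi_{T_1,T}$.

2° (*change of measure*) Let $K\ge0$ and
$$\sigma:=T'\wedge\inf\Big\{t\ge T:\ \int_T^t\langle f_s,g_s\rangle\,ds\ge1\Big\}.$$
Let the density of $Q$ with respect to $P(\,\cdot\mid G)$ be the stochastic exponential of
$$-\frac K{1-\varrho}\int_T^\sigma\!\!\int\sqrt{fg}\;d(W^1-W^2).$$
This martingale has bounded quadratic variation. So $Q$ is a probability, and $dQ/dP\in L^2(P)$. By Girsanov's theorem,
$$d\widetilde W^1=dW^1+K\sqrt{fg}\,1_{\{t\le\sigma\}}\,dt\,dx,\qquad
d\widetilde W^2=dW^2-K\sqrt{fg}\,1_{\{t\le\sigma\}}\,dt\,dx$$
are, after time $T$, white noises under $Q$ with correlation $\varrho$. Until time $\sigma$, the field $f$ thus has the additional drift $-K\sqrt\gamma fg$, and $g$ has the opposite drift. The noise $W^+$ is unchanged.

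3° (*the types rarely meet*) Put $\bar f_t:=E_Qf_t$ and $j_t:=K\sqrt\gamma\,E_Q[f_tg_t;\,t\le\sigma]$. By Lemma 8 we may take expectations in the mild equation:
$$\bar f_t+\int_s^t\pi_{t,r}\,j_r\,dr=\pi_{t,s}\bar f_s,\qquad T\le s<t.$$
Integrate over $x$ and use Lemma 6(b). This gives
$$t^{-\kappa_0}\langle\bar f_t,1\rangle+t^{-\kappa_0}\int_s^t\langle\pi_{t,r}j_r,1\rangle\,dr\le s^{-\kappa_0}\langle\bar f_s,1\rangle.$$
Sum over a partition of $[T,T']$ whose mesh tends to zero. The function $\int\pi_{t,r}(x,y)\,dx=h_r(y)S_{t-r}(1/h_t)(y)$ has lower limit at least $1$ as $t\downarrow r$. Therefore Fatou's lemma yields
$$\sup_tE_Q\langle f_t,1\rangle\le CN,\qquad K\,E_Q\int_T^\sigma\langle f_s,g_s\rangle\,ds\le CN. \tag{16}$$

For fixed $t>T$, apply Lemma 9 on $[T,t]$ with $\tau=\infty$ and $m_s(y)=\int\chi(x)\pi_{t,s}(x,y)\,dx$, where $m_t=\chi$. These weights are bounded by $C$, by Lemma 6(b). Letting $\chi\uparrow1$, we find $E_Q\langle R_t,1\rangle\le CN$. By (11),
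$$E_Q\int_T^{T'}\!\!\int\big[fg+(fg)^{q/2}\big]\,dx\,ds\le CN,\qquad\text{uniformly in }K. \tag{17}$$
In particular, the integral defining $\sigma$ is finite, so it equals $1$ at $\sigma$ if $\sigma<T'$. From (16), and from Hölder interpolation between (16) and (17), we conclude that
$$Q(\sigma<T')\to0,\qquad E_Q\int_T^\sigma\!\!\int(fg)^4\,dx\,ds\to0\qquad\text{as }K\uparrow\infty. \tag{18}$$

4° (*a uniform bound on the noise*) Let $n\in\{8,q\}$, and define
$$Z_t(x):=\int_T^{t\wedge\sigma}\!\!\int\pi_{t,s}(x,y)\sqrt{\gamma f_sg_s(y)}\;\widetilde W^2(ds,dy).$$
Define $U_t(x)$ in the same way, with the extra factor $(t-s)^{-1/5}$ in the integrand. By the stochastic Fubini theorem, for each $(t,x)$,
$$Z_t(x)=c\int_T^t(t-r)^{-4/5}\,\pi_{t,r}U_r(x)\,dr\quad\text{a.s.},$$
with a numerical constant $c$. Lemma 6(a) gives $|\pi_{t,r}U_r|\le C(t-r)^{-1/(2n)}\|U_r\|_n$. Since $\frac45+\frac1{2n}<1-\frac1n$, Hölder's inequality shows that
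$$|Z_t(x)|\le Z^*:=C\Big(\int_T^{T'}\|U_r\|_n^n\,dr\Big)^{1/n}.$$
By the Burkholder and Jensen inequalities and Lemma 6(a), (b),
$$E_Q\|U_r\|_n^n\le C\int_T^r(r-s)^{-9/10}\,E_Q\Big[\int(f_sg_s)^{n/2}dx;\ s\le\sigma\Big]ds.$$
Consequently,
$$E_Q(Z^*)^n\le C\,E_Q\int_T^\sigma\!\!\int(fg)^{n/2}\,dx\,ds. \tag{19}$$

The additional drift of $g$ is non-negative. So $g_t\ge\pi_{t,T}g_T+Z_t$ on $\{\sigma=T'\}$. By (15) and the continuity of $g$, we have $g\ge\eta$ on all of $[T_1,T']\times\mathbb X$, a.s. on $\{\sigma=T',\ Z^*\le\eta\}$.

5° (*comparison with a deterministic catalyst*) For $\theta>0$ put $\psi_t:=\eta^{-1}V_{t,T'}(\theta\chi)$. This solves (3) with $h$ replaced by $\eta h$. By Itô's formula, $\exp(-\langle u_t,\psi_t\rangle)$ is a $Q$-submartingale from time $T_1$ until $\inf_xg_t(x)$ first drops below $\eta$. The additional drift of $u$ is non-positive, so it has the right sign.

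By (8), $\psi_{T_1}\le C/(\eta h_{T_1})$, uniformly in $\theta$ and $\chi$. By (16) and Jensen's inequality, the submartingale has expectation at least $e^{-CN/\eta}$ at time $T_1$. Apply optional stopping and step 4°, and let $\theta\uparrow\infty$ and $\chi\uparrow1$. We obtain
$$Q(u_{T'}\equiv0)\ge e^{-CN/\eta}-Q(\sigma<T')-Q(Z^*>\eta). \tag{20}$$
The first term does not depend on $K$. The other two tend to zero as $K\uparrow\infty$, by (18) and by (19) with $n=8$. Since $Q\ll P$, the first assertion follows.

6° (*linear bound*) Now take $G:=\{\Xi\le\varepsilon\}$. We may assume that $P(G)>0$. We have $g_T\ge1-f_T-R_T^{1/q}$. So by Lemma 6(a), (15) holds with $\eta=\frac14$ if the constant $\varepsilon\le1$ is small enough.

Repeat the argument with $K=0$ and with $\sigma$ replaced by $T'$, so that $Q=P(\,\cdot\mid G)$. Then (17), (19) with $n=q$, and (20) give $Q(u_{T'}\not\equiv0)\le CN$. Therefore
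$$P(u_{T'}\not\equiv0)\le P(\Xi>\varepsilon)+CE[\Xi;\,\Xi\le\varepsilon]\le CE[\Xi\wedge1].\qquad∎$$

### 4.5 Completion of the proof

Propositions 11 and 12 give part (b) of Theorem 1 and the second bound in (c). Together with Subsection 4.2, this proves the theorem.

Clearly $J(T)\le\langle u_0,V_{0,T}\infty\rangle$. By (8), the flow property and concavity,
$$\langle u_0,V_{0,T'}\infty\rangle\le\langle u_0,V_{0,T}(C/h_T)\rangle\le CJ(T).$$
Since $T'>T$ is arbitrary, Corollary 2 follows. ∎

## 5 Two applications of the criterion

It remains to decide whether $J=J(T)$ is finite, for an arbitrary fixed $T>0$. From now on, constants may depend on the initial state. The symbol $\asymp$ means that the ratio is bounded above and below by positive constants.

### 5.1 Regular initial states: proof of Theorem 3

The hypothesis gives $h_0(x)/h_0(y)\le Ce^{C|x-y|}$. Hence $h_t\asymp h_0$ and $S_t(1/h_0)\asymp1/h_0$, uniformly for $t\le T$. For $\phi_t=V_{t,T}(1/h_T)$, formula (4) first shows that $h\phi$ is bounded. It then shows that $\phi_0\asymp S_T(1/h_T)\asymp1/h_0$. Thus $J\asymp\int u_0/h_0\,dx$. ∎

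### 5.2 Bridge estimates

In the rest of the paper $h_0$ has bounded support.

Consider the bridge of the one-dimensional motion from $0$ to a large point $\ell$ in time $T$. It is also the bridge of a motion $\xi^\ell$ with velocity $\ell/T+O(1)$. On $\mathbb R$, this is Brownian motion with drift $\ell/T$. On $\mathbb Z$, it is the walk which steps up at rate $\ell/T$ and down at rate $T/(4\ell)$.

At times in $[T/2,T]$, the density of $\xi^\ell$ is at most $C$ times the density of $\xi^\ell_T$ at $\ell$. On $\mathbb R$ this is immediate. On $\mathbb Z$, Stirling's formula for the Poisson law shows that the former is at most $C\ell^{-1/2}$ and the latter at least $c\ell^{-1/2}$. We conclude:

**(B)** *On $[0,T/2]$, the laws of the bridge and of its reversal $s\mapsto\ell-\xi_{T-s}$ are at most $C$ times the law of $\xi^\ell$.*

Recall the function $r$ from (5), and write $x_1$ for the first coordinate of $x$.

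**Lemma 13 (divergence test).** *Let $n_0$ be large. On $\mathbb R$, let $\Lambda=[n_0,\infty)$. On $\mathbb Z^d$, let $\Lambda\subset\{x_1\ge n_0\}$ contain at most one point for each value of $x_1$. If*
$$\int_\Lambda\frac{r(x)}{\log x_1}\,dx=\infty,$$
*then $J=\infty$.*

**Proof.** Put $a(x):=1_\Lambda(x)1_{\{x_1\le n\}}/\log x_1$ and $\mathcal M:=\langle a,r\rangle$. Apply (4) with terminal function $a/h_T$, and bound $\phi_s$ in the exponent by $S_{T-s}(a/h_T)$. Jensen's inequality gives
$$J\ge\mathcal M\exp\Big(-\frac{\gamma}{2\mathcal M}\iint a(x)a(x')\,\Gamma(x,x')\,dx\,dx'\Big),$$
with the symmetric kernel
$$\Gamma(x,x'):=\int_0^T\!\!\int S_su_0(y)\,h_s(y)\,\frac{p_{T-s}(y,x)\,p_{T-s}(y,x')}{h_T(x)\,h_T(x')}\,dy\,ds.$$

The ratio $\Gamma(x,x')/r(x)$ is the expected collision local time of two independent bridges. They end at $x$ and $x'$, and they start from random points in the support of $h_0$. It can only increase if we keep just the first coordinates.

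A Brownian motion or nearest neighbor walk with velocity $b\ne0$ has Green function at most $1/|b|$. Apply this to the difference of the two motions from (B), on each half of $[0,T]$. If $|x_1-x_1'|$ is bounded, use instead the bound on bridge densities. We obtain
$$\Gamma(x,x')\le\frac{C\,r(x)}{1+|x_1-x_1'|},\qquad x,x'\in\Lambda.$$
Splitting the range at $x_1'=x_1/2$ shows that
$$\sup_{x\in\Lambda}\int_{\{x_1'\le x_1\}}\frac{a(x')}{1+x_1-x_1'}\,dx'\le C.$$
By the symmetry of $\Gamma$, the double integral is at most $C\mathcal M$. So $J\ge c\mathcal M$, and $\mathcal M\to\infty$ as $n\to\infty$. ∎

For upper bounds, we split the terminal function into blocks and use subadditivity. Let $\Lambda$ be a box whose $i$-th side lies in $[n_i-1,2n_i]$. Let $t\le T/2$ be such that all $n_it$ are large, and put
$$\Lambda':=\prod_i\Big[\frac{n_it}{4T},\frac{8n_it}T\Big].$$
Consider a bridge from $y\in\operatorname{supp}h_0$ to a point of $\Lambda$. By (B) and the Poisson or Gaussian tail bounds, it lies outside $\Lambda'$ at time $t$ with probability at most $C\exp(-c\min_in_it)$.

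Let $\phi_s=V_{s,T}(1_\Lambda/h_T)$. We have $\phi_0\le S_t\phi_t$, and outside $\Lambda'$ we use $\phi_t\le S_{T-t}\phi_T$. This gives
$$
\phi_0(y)\le\|h_t\phi_t\|_\infty\int_{\Lambda'}\frac{p_t(y,x)}{h_t(x)}\,dx+Ce^{-c\min_in_it}\int_\Lambda\frac{p_T(y,x)}{h_T(x)}\,dx. \tag{21}
$$

### 5.3 The line: proof of Theorem 4

For $t>0$ and $\lambda\in\mathbb R$,
$$
\frac{S_tu_0}{h_t}(\lambda t)=\frac{\int e^{\lambda y-y^2/2t}\,u_0(y)\,dy}{\int e^{\lambda y-y^2/2t}\,h_0(y)\,dy}. \tag{22}
$$
In particular, $r(x)\asymp F(x/T)$. Part (a) follows from (5) and Lemma 13, after a reflection if necessary.

For (b), assume that $I<\infty$. By symmetry, it suffices to bound the contribution of a right half-line to $J$. Translate so that $b=0$; this does not change $F$. Let $n$ be a large power of two, and choose
$$\Lambda=[n,2n],\qquad\varepsilon=n^{-1/(\beta+3)},\qquad t=\varepsilon^2.$$
Then $nt\ge n^{1/3}$.

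Let $\lambda\asymp n$, so that $\lambda\varepsilon\asymp\varepsilon^{-\beta-2}$. We have
$$\int_{-\infty}^{-2\varepsilon}e^{\lambda y}h_0\,dy\le Ce^{-2\lambda\varepsilon},\qquad
\int_{-\varepsilon}^0e^{\lambda y}h_0\,dy\ge e^{-\lambda\varepsilon-\varepsilon^{-\beta}}.$$
So at least half of $\int e^{\lambda y}h_0\,dy$ comes from $[-2\varepsilon,0]$, where $e^{-y^2/2t}\ge e^{-2}$. Hence the ratio in (22) is at most $CF(\lambda)$.

Integrate (21) against $u_0$, and use (7) and $r\le1$. We get
$$\big\langle u_0,V_{0,T}(1_\Lambda/h_T)\big\rangle\le\frac C{\log n}\int_{n/(4T)}^{8n/T}F(\lambda)\,d\lambda+Cne^{-cn^{1/3}}.$$
The sum over all powers of two is finite because $I<\infty$. Thus $J<\infty$. ∎

## 6 The lattice model

We prove Theorem 5. The power series of the Bessel function gives
$$p_t(x)\asymp\prod_i\frac{(t/2)^{|x_i|}}{|x_i|!},$$
uniformly in $x$ and $0<t\le T$. For $n\in(0,\infty)^d$, put
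$$\mathcal P(n):=\max_{w\in\operatorname{supp}h_0}\ \prod_in_i^{w_i}.$$
It follows that
$$\frac{h_T(x)}{p_T(x)}\asymp\mathcal P(1+x_1,\dots,1+x_d),\qquad x\in\mathbb Z_+^d, \tag{23}$$
and that, if all $x_i$ exceed a suitable constant,
$$\frac{h_t(x)}{p_t(x)}\asymp\mathcal P(x/t),\qquad0<t\le T. \tag{24}$$

1° (*proof of (a)*) Let $\mathcal H$ be the convex hull of $\operatorname{supp}h_0$. Suppose that all neighbors of $\operatorname{supp}u_0$ were interior to $\mathcal H$. Then no point of $\operatorname{supp}u_0$ would be extreme in $\mathcal H$. So the interior of $\mathcal H$ would equal $H$, contrary to the hypothesis.

After a translation, we may therefore assume that $u_0(0)>0$ and that a neighbor $e$ of $0$ is not interior to $\mathcal H$. Then there is $\theta\ne0$ with
$$\theta\cdot w\le\theta\cdot e\le|\theta|_\infty,\qquad w\in\mathcal H.$$
By scaling and lattice symmetries, we may take $1=\theta_1\ge\theta_i\ge0$ for all $i$. At the points $x(n):=(\lfloor n^{\theta_i}\rfloor)_{i\le d}$, formula (23) gives $r(x(n))\ge c/n$. Since $\sum1/(n\log n)=\infty$, Lemma 13 shows that $J=\infty$.

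2° (*proof of (c)*) We have to show that $V_{0,T}(1/h_T)(y)<\infty$ for each $y\in\operatorname{supp}u_0$. Translate so that $y=0$. By subadditivity and symmetry, we may restrict the terminal function to $\mathbb Z_+^d$.

For some $\delta>0$, the point $(1+\delta,\dots,1+\delta)$ belongs to $\mathcal H$. Hence $\mathcal P(n)\ge\prod_in_i^{1+\delta}$. By (23), $p_T/h_T$ is summable over $\mathbb Z_+^d$, and the claim follows from (4). This also proves (b) for $d=1$.

3° (*proof of (b) for $d=2$*) Make the same reductions. Now $(1+\delta,0)\in\mathcal H$ for some $\delta\in(0,1)$, so that $\mathcal P(n)\ge n_1^{1+\delta}$. Split $\mathbb Z_+^2$ into the blocks
$$\Lambda=\{x:\ n_i\le1+x_i<2n_i,\ i=1,2\},$$
where $n_1,n_2$ are powers of two. By symmetry we may assume that $n_1\ge n_2$. Each block makes a finite contribution, so we may also assume that $n_1$ is large. Put $\phi_s=V_{s,T}(1_\Lambda/h_T)$.

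If $n_2\le n_1^{\delta/2}$, then (4) and (23) give
$$\phi_0(0)\le Cn_1n_2\,n_1^{-1-\delta}\le Cn_1^{-\delta/2}.$$

Otherwise choose $t:=n_1^{\delta/4}/n_2\le n_1^{-\delta/4}$. The box $\Lambda'$ has at most $Cn_1n_2t^2$ points. On it, $p_t/h_t\le Cn_1^{-1-\delta}$ by (24). So (21) and (6) give
$$\phi_0(0)\le\frac Ct\,n_1n_2t^2\,n_1^{-1-\delta}+Cn_1^2\exp(-cn_1^{\delta/4})\le Cn_1^{-\delta/2}.$$

For $n_1=2^j$ there are $j+1$ choices of $n_2$, and $\sum_j(j+1)2^{-j\delta/2}<\infty$. Hence $J<\infty$, and Theorem 5 is proved. ∎

## References

[BMS] C. Barnes, L. Mytnik and Z. Sun. On the coming down from infinity of coalescing Brownian motions. arXiv:2211.15298.

[DKZ] G. Da Prato, S. Kwapień and J. Zabczyk. Regularity of solutions of linear stochastic equations in Hilbert spaces. *Stochastics* 23 (1987), 1–23.

[D] D. A. Dawson. Geostochastic calculus. *Canad. J. Statist.* 6 (1978), 143–168.

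[DEFMPX] D. A. Dawson, A. M. Etheridge, K. Fleischmann, L. Mytnik, E. A. Perkins and J. Xiong. Mutually catalytic branching in the plane: finite measure states. *Ann. Probab.* 30 (2002), 1681–1762.

[DFM] D. A. Dawson, K. Fleischmann and C. Mueller. Finite time extinction of superprocesses with catalysts. *Ann. Probab.* 28 (2000), 603–642. Preprint version: arXiv:math/9809115.

[DP] D. A. Dawson and E. A. Perkins. Long-time behavior and coexistence in a mutually catalytic branching model. *Ann. Probab.* 26 (1998), 1088–1138.

[EF] A. M. Etheridge and K. Fleischmann. Compact interface property for symbiotic branching. *Stochastic Process. Appl.* 114 (2004), 127–160.

[LY] P. Li and S.-T. Yau. On the parabolic kernel of the Schrödinger operator. *Acta Math.* 156 (1986), 153–201.

[MP] C. Mueller and E. Perkins. Extinction for two parabolic stochastic PDE's on the lattice. *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000), 301–338. arXiv:math/9903095.
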